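\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\title{A short proof of the existence theorem for\\ weighted cone-volume measures of pseudo-cones}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newcommand{\Sn}{{\mathbb S}^{n-1}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Ha}{\mathcal{H}}
\newcommand{\D}{{\rm d}}
\newcommand{\Oc}{\Omega_{C^\circ}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}
\maketitle

\begin{abstract}
Schneider has shown that the weighted cone-volume measures of $C$-pseudo-cones are precisely the finite Borel measures on the open set of admissible normal vectors. We give a short and self-contained proof. A single functional is minimized over all $C$-pseudo-cones. Cutting the minimizer by halfspaces shows that its measure is at least the given one, and dilating it shows that there is no surplus mass. The argument needs no variational formula for Wulff shapes, no weak continuity of measures, and no approximation by measures with compact support.
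\end{abstract}

\section{Introduction}\label{sec1}

The logarithmic Minkowski problem asks which measures on the unit sphere $\Sn$ of $\R^n$ are cone-volume measures of convex bodies. For even measures it was solved by B\"or\"oczky, Lutwak, Yang and Zhang \cite{BLYZ13}. Schneider \cite{Sch18} began the study of the same question for unbounded convex sets lying in a cone. We first describe this setting.

Fix a pointed closed convex cone $C\subset\R^n$, $n\ge 2$, with nonempty interior. A \emph{$C$-pseudo-cone} is a nonempty closed convex set $K$ with
\begin{equation}\label{1.1}
o\notin K\quad\mbox{and}\quad K+C\subseteq K\subseteq C,
\end{equation}
where $o$ is the origin. Equivalently, $K$ misses $o$, has recession cone $C$, and satisfies $\lambda K\subseteq K$ for $\lambda\ge 1$. We write $ps(C)$ for the family of these sets. With the dual cone $C^\circ=\{u:\langle x,u\rangle\le 0\mbox{ for all }x\in C\}$, put $\Oc:=\Sn\cap{\rm int}\,C^\circ$. For $\omega\subseteq\Oc$, let $\nu_K^{-1}(\omega)$ be the set of boundary points at which $K$ has an outer unit normal vector in $\omega$, and let
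$$ M(K,\omega):=\bigcup_{x\in\nu_K^{-1}(\omega)}[o,x].$$
The volume of $M(K,\omega)$, as a function of the Borel set $\omega$, is the cone-volume measure of $K$. It can be infinite. For this reason a weight was introduced in \cite{Sch25}, namely a continuous function $\Theta:C\setminus\{o\}\to(0,\infty)$, homogeneous of degree $-q$ with $n-1<q<n$. The \emph{$\Theta$-weighted cone-volume measure} of $K$ is given by
$$ V_K^\Theta(\omega):=\int_{M(K,\omega)}\Theta\,\D\Ha^n$$
for Borel sets $\omega\subseteq\Oc$, where $\Ha^k$ is $k$-dimensional Hausdorff measure. The following is the main result of \cite{Sch25}.

\begin{theorem}[Schneider]\label{T1}
Let $\varphi$ be a Borel measure on $\Oc$. There exists $K\in ps(C)$ with $V_K^\Theta=\varphi$ if and only if $\varphi$ is finite.
\end{theorem}

The proof in \cite{Sch25} rests on the theory of weighted surface area measures from \cite{Sch24c} and has two stages. Measures with compact support are treated by means of a variational formula for Wulff shapes, which goes back to Aleksandrov and to Huang, Lutwak, Yang and Zhang \cite{HLYZ16}. General measures are then reached by exhausting $\Oc$, which requires uniform estimates and weak continuity. This scheme originates in \cite{Sch18}. It was also used by Li, Ye and Zhu \cite{LYZ24}, whose theorem on dual curvature measures of positive index contains the existence part of Theorem \ref{T1} for $\Theta(x)=\|x\|^{-q}$, and for related problems in \cite{SHX25, AYZ26}.

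Closest to the present note is the recent paper \cite{Sch26} on dual curvature measures of negative index. There Schneider avoids the exhaustion by minimizing over all of $ps(C)$. To do so, he extends the measures to the closure of $\Oc$ and proves a variational formula for Wulff shapes over this closure, by differentiating radial functions.

We also minimize over all of $ps(C)$, using an unconstrained form of the functional from \cite{BLYZ13, Sch18, Sch25}. As in the work of Cordero-Erausquin and Klartag \cite{CK15} on moment measures, semicontinuity is enough to produce an extremizer. The new point is that the variational formula can be dropped. In its place we use a one-sided estimate for the weighted volume that is cut off when the supporting halfspaces with normal vectors in a compact set are pushed inwards. This estimate comes from an inclusion of sets and homogeneity. It yields only $\varphi\le V_K^\Theta$, but a comparison of total masses then forces equality. Surface area measures, radial Gauss maps and normal vectors on the boundary of $\Oc$ do not enter.

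Section \ref{sec2} fixes the notation. Section \ref{sec3} contains the finiteness of $V_K^\Theta$ and the cutting estimate, and in Section \ref{sec4} the pseudo-cone is constructed.

\section{Preliminaries}\label{sec2}

We denote the closed unit ball by $B^n$ and put
$$ p:=n-q>0,\qquad \mu(A):=\int_{A\cap{\rm int}\,C}\Theta\,\D\Ha^n$$
for Lebesgue measurable $A\subseteq\R^n$. Then $0<\mu(B^n)<\infty$ and
\begin{equation}\label{2.1}
\mu(\lambda A)=\lambda^p\mu(A)\quad\mbox{for }\lambda>0.
\end{equation}

Let $K\in ps(C)$. We have $V_K^\Theta(\omega)=\mu(M(K,\omega))$, and we call
$$ V_\Theta(K):=\mu(C\setminus K)$$
the weighted covolume of $K$. Let $b(K)>0$ be the distance from $o$ to $K$. The support function $h_K(u)=\sup_{x\in K}\langle x,u\rangle$ is finite and convex on $C^\circ$, hence continuous on $\Oc$. We set $\overline h_K:=-h_K$. If $u\in\Oc$ and $u+\varepsilon B^n\subset C^\circ$, then $-\langle x,u\rangle\ge\varepsilon\|x\|$ for $x\in C$. It follows that
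\begin{equation}\label{2.2}
0<\overline h_K\le b(K)\quad\mbox{on }\Oc.
\end{equation}

A point $x\in K$ belongs to $\nu_K^{-1}(\omega)$ if and only if $\langle x,u\rangle=h_K(u)$ for some $u\in\omega$. In that case $\langle tx,u\rangle>h_K(u)$ for $0\le t<1$, so that $x$ is the only point of $K$ on the segment $[o,x]$. Therefore
\begin{equation}\label{2.3}
M(K,\omega)\subseteq(C\setminus K)\cup\partial K,
\end{equation}
and different points of $\nu_K^{-1}(\Oc)$ lie on different rays from $o$.

The boundary points of a closed convex set with nonempty interior at which the outer unit normal vector is not unique form an $\Ha^{n-1}$-null set (see \cite[Thm. 2.2.5]{Sch14}). The segments joining them to $o$ thus fill a set of volume zero, and it makes no difference for $V_K^\Theta$ whether such points are admitted to $\nu_K^{-1}(\omega)$. On the remaining boundary points the normal vector is continuous. Together with the remark on rays, this shows that $V_K^\Theta$ is a Borel measure. No further results from convex geometry are needed.

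\section{Two estimates for the weighted covolume}\label{sec3}

The first lemma contains the `only if' part of Theorem \ref{T1}. It uses the comparison with a translate of $C$ that appears, without weight, in \cite[Sect. 3]{Sch25}.

\begin{lemma}\label{L1}
Every $K\in ps(C)$ satisfies $V_K^\Theta(\Oc)\le V_\Theta(K)<\infty$.
\end{lemma}

\begin{proof}
The first inequality follows from (\ref{2.3}) and $\mu(\partial K)=0$. For the second, fix $v\in-\Oc$ and let $H_t:=\{x:\langle x,v\rangle=t\}$ for $t>0$. Since $C\cap H_1$ is compact, there are constants $a,c>0$ such that $\Ha^{n-1}(C\cap H_t)=at^{n-1}$ and $\Theta\le ct^{-q}$ on $C\cap H_t$. Choose $z\in K$ and put $s:=\langle z,v\rangle>0$. From $C+z\subseteq K\subseteq C$ we get
$$ \Ha^{n-1}((C\setminus K)\cap H_t)\le a\left(t^{n-1}-\max\{t-s,0\}^{n-1}\right)\le a\min\{t,(n-1)s\}\,t^{n-2}.$$
Hence
$$ V_\Theta(K)\le ac\int_0^\infty\min\{t,(n-1)s\}\,t^{n-2-q}\,\D t.$$
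The integral converges at $0$ because $q<n$, and at $\infty$ because $q>n-1$.
\end{proof}

The first inequality can be strict. For $K=C+z$ with $z\in{\rm int}\,C$ we have $\nu_K^{-1}(\Oc)=\{z\}$, and so $V_K^\Theta$ is the zero measure.

The second lemma is the cutting estimate.

\begin{lemma}\label{L2}
Let $K\in ps(C)$, and let $\omega\subset\Oc$ be nonempty and compact. For $\lambda>1$, the set
$$ K_\lambda:=\{x\in K:\langle x,u\rangle\le\lambda h_K(u)\mbox{ for all }u\in\omega\}$$
is a $C$-pseudo-cone, and
$$ \limsup_{\lambda\downarrow 1}\frac{\mu(K\setminus K_\lambda)}{\lambda^p-1}\le V_K^\Theta(\omega).$$
\end{lemma}

\begin{proof}
We have $\lambda K\subseteq K_\lambda\subseteq K$ and $K_\lambda+C\subseteq K_\lambda$, so $K_\lambda\in ps(C)$ by (\ref{1.1}). Let
$$ N_\lambda:=\{ty:t>0,\ y\in K\setminus K_\lambda\}$$
be the cone generated by the part that was cut off. It is $\sigma$-compact, hence a Borel set. The sets $K\setminus K_\lambda$ and $N_\lambda\setminus K$ are disjoint, and both are contained in
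$$ N_\lambda\setminus\lambda K=\lambda(N_\lambda\setminus K).$$
Since $\mu(N_\lambda\setminus K)\le V_\Theta(K)<\infty$, it follows from (\ref{2.1}) that
$$ \mu(K\setminus K_\lambda)\le(\lambda^p-1)\,\mu(N_\lambda\setminus K).$$
As $\lambda\downarrow 1$, the cones $N_\lambda$ decrease to $N:=\bigcap_{\lambda>1}N_\lambda$, and thus $\mu(N_\lambda\setminus K)\to\mu(N\setminus K)$. It remains to show that $N\setminus K\subseteq M(K,\omega)$.

Let $y\in N\setminus K$. The ray from $o$ through $y$ meets $K$ in a halfline $\{tx:t\ge 1\}$, and $y\in[o,x]$. For each $\lambda>1$, some point of this halfline lies outside the pseudo-cone $K_\lambda$, and therefore $x\notin K_\lambda$. Consequently the continuous function
$$ u\mapsto\frac{\langle x,u\rangle}{h_K(u)}\ge 1$$
on the compact set $\omega$ has a minimum smaller than every $\lambda>1$. The minimum is thus $1$. This means that $x\in\nu_K^{-1}(\omega)$, and so $y\in M(K,\omega)$.
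\end{proof}

\section{Proof of Theorem \ref{T1}}\label{sec4}

Let $\varphi$ be a finite Borel measure on $\Oc$. The zero measure was realized after Lemma \ref{L1}, so we assume that $m:=\varphi(\Oc)>0$. For $K\in ps(C)$ define
$$ \Phi(K):=V_\Theta(K)-p\int_{\Oc}\log\overline h_K\,\D\varphi.$$
By (\ref{2.2}) and Lemma \ref{L1}, this is a well-defined element of $(-\infty,\infty]$. The proof of the next lemma includes the standard selection argument for closed convex sets (for pseudo-cones, compare \cite[Lem. 1]{Sch24a}).

\begin{lemma}\label{L3}
The functional $\Phi$ attains a finite minimum on $ps(C)$.
\end{lemma}

\begin{proof}
If $z+B^n\subset C$, then $\overline h_{C+z}\ge 1$ on $\Oc$, and so $\Phi(C+z)<\infty$. For any $K\in ps(C)$, the open ball with centre $o$ and radius $b(K)$ misses $K$. Hence (\ref{2.1}) and (\ref{2.2}) give
$$ \Phi(K)\ge\mu(B^n)\,b(K)^p-pm\log b(K).$$
The right side tends to $\infty$ as $b(K)\to 0$ and as $b(K)\to\infty$. Thus $\inf\Phi$ is finite, and there is a minimizing sequence $(K_j)$ with $0<c_1\le b(K_j)\le c_2$ for suitable constants $c_1,c_2$.

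The functions $d_j:={\rm dist}(\cdot,K_j)$ are convex and $1$-Lipschitz, and $d_j(o)=b(K_j)$. By the Arzel\`a--Ascoli theorem we may assume that they converge locally uniformly to a convex function $d\ge 0$. The closed convex set $K:=\{x:d(x)=0\}$ misses $o$. It is nonempty, because every $K_j$ meets $c_2B^n$. The inequalities $d_j\ge{\rm dist}(\cdot,C)$ and $d_j(x+y)\le d_j(x)$ for $y\in C$ pass to the limit. Hence (\ref{1.1}) holds, and $K\in ps(C)$.

A point outside $K$ lies outside $K_j$ for all large $j$, so Fatou's lemma gives
$$ V_\Theta(K)\le\liminf_{j\to\infty}V_\Theta(K_j).$$
For $x\in K$ and $u\in\Oc$ we have $\overline h_{K_j}(u)\le-\langle x,u\rangle+d_j(x)$ and $d_j(x)\to 0$. Hence $\limsup_j\overline h_{K_j}\le\overline h_K$. Since $\overline h_{K_j}\le c_2$, Fatou's lemma also gives
$$ \limsup_{j\to\infty}\int_{\Oc}\log\overline h_{K_j}\,\D\varphi\le\int_{\Oc}\log\overline h_K\,\D\varphi.$$
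Therefore $\Phi(K)\le\liminf_j\Phi(K_j)=\inf\Phi$.
\end{proof}

Let $K$ be a minimizer of $\Phi$. We compare it first with its dilates. For all $\lambda>0$,
$$ 0\le\Phi(\lambda K)-\Phi(K)=(\lambda^p-1)V_\Theta(K)-pm\log\lambda,$$
with equality at $\lambda=1$. The derivative of the right side must vanish there, which gives $V_\Theta(K)=m$. By Lemma \ref{L1},
\begin{equation}\label{4.1}
V_K^\Theta(\Oc)\le\varphi(\Oc).
\end{equation}

Next we compare $K$ with the sets $K_\lambda$ of Lemma \ref{L2}, for a nonempty compact set $\omega\subset\Oc$ and $\lambda>1$. We have $\overline h_{K_\lambda}\ge\overline h_K$ on $\Oc$ and $\overline h_{K_\lambda}\ge\lambda\overline h_K$ on $\omega$. Hence
$$ 0\le\Phi(K_\lambda)-\Phi(K)\le\mu(K\setminus K_\lambda)-p\,\varphi(\omega)\log\lambda.$$
Divide by $\lambda^p-1$ and let $\lambda\downarrow 1$. Since $p\log\lambda/(\lambda^p-1)\to 1$, Lemma \ref{L2} yields
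\begin{equation}\label{4.2}
\varphi(\omega)\le V_K^\Theta(\omega).
\end{equation}
By the inner regularity of the finite measure $\varphi$, inequality (\ref{4.2}) extends from compact sets to all Borel sets $\omega\subseteq\Oc$. So $V_K^\Theta-\varphi$ is a nonnegative measure, and by (\ref{4.1}) its total mass is zero. Thus $V_K^\Theta=\varphi$. Together with Lemma \ref{L1}, this proves Theorem \ref{T1}.\hfill$\Box$

\end{document}
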